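\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ZZ}{\mathsf{Z}}
\renewcommand{\vec}{\mathbf}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sh}{sh}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Sharp error bounds for weighted factorization lengths]{Sharp error bounds for weighted factorization lengths on numerical semigroups}
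\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best possible error term in the B-spline approximation of Garcia and Udell for weighted factorization lengths on numerical semigroups with $k$ generators. Their constant $8^{k-2}(k-1)^{(3k^2-k-7)/2}$ can be replaced by $k-1/(k-1)!$, and by nothing smaller. A second bound, in terms of the relations among the generators, is attained by minimally generated semigroups for every $k$ and has the correct order for every semigroup. We also obtain the optimal comparison between vector partition functions and multivariate truncated powers, for any number of rows and without unimodularity. These results come from a two-sided lattice-point estimate for the convex subsets of a convex body, which extends a recent inequality of Wang and Xue.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 2$, let $n_1\leq n_2\leq\cdots\leq n_k$ be positive integers with greatest common divisor $1$, and write $\vec{n}=[n_i]$. The nonnegative integer combinations of the $n_i$ form the \emph{numerical semigroup} $S=\langle n_1,n_2,\ldots,n_k\rangle$. The list of generators may be redundant or contain repetitions, and all notation refers to the chosen list. The \emph{factorizations} of $n$ are the elements of
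\[
\ZZ_S(n)=\{\vec{x}\in\Z_{\geq0}^k:\vec{n}\cdot\vec{x}=n\}.
\]
Given $\vec{m}=[m_i]\in\R^k$, not a multiple of $\vec{n}$, we call $\vec{m}\cdot\vec{x}$ the \emph{weighted length} of $\vec{x}$.

Garcia, Omar, O'Neill, and Yih \cite{II} found the limiting distribution of the scaled lengths $\vec{m}\cdot\vec{x}/n$ when $\vec{m}$ is the all-ones vector $\vec{1}$. Weighted lengths for three generators were studied in \cite{IV}. Garcia and Udell \cite{GU} then treated the general case quantitatively. Let $M(t)=M(t;\frac{m_1}{n_1},\ldots,\frac{m_k}{n_k})$ be the Curry--Schoenberg B-spline (Subsection \ref{Sub:Spline}). For an interval $I\subseteq\R$, put
\begin{gather*}
V_S(n)=\frac{n^{k-1}}{(k-1)!\,n_1n_2\cdots n_k},\\
\Err(n,\vec{m},I)=\big|\{\vec{x}\in\ZZ_S(n):\vec{m}\cdot\vec{x}/n\in I\}\big|-V_S(n)\int_I M(t)\,dt.
\end{gather*}
The main theorem of \cite{GU} says that, for closed $I$ and all $n\geq1$,
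\begin{equation}\label{eq:Old}
|\Err(n,\vec{m},I)|\leq 8^{k-2}(k-1)^{\frac{3k^2-k-7}{2}}\,n^{k-2}.
\end{equation}
The proof uses Widmer's counting theorems \cite{Widmer}. Garcia and Udell ask for a better dependence on $k$ and for extremal examples \cite[Sec.~7]{GU}, and we know of no later improvement of \eqref{eq:Old}. Here we determine the largest possible error for each $k$ and $n$. We also identify the invariant of $S$ that governs the rate of convergence.

\medskip\noindent\textbf{Main results.}
We collect the three main theorems here and restate each one in the section that proves it. They involve the polynomial
\[
D_d(t)=\frac{(t+1)(t+2)\cdots(t+d)-t^d}{d!}=\binom{t+d}{d}-\frac{t^d}{d!},
\]
which has degree $d-1$ and positive coefficients. A \emph{relation} is a vector $\vec{v}\in\Z^k$ with $\vec{n}\cdot\vec{v}=0$. Its positive and negative parts $\vec{v}^{\pm}$ are factorizations of the same element of $S$, namely its \emph{degree} $\frac12\sum_i n_i|v_i|$. For $1\leq j\leq k-1$, let $r_j$ be the least integer for which there are $j$ linearly independent relations of degree at most $r_j$.

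\begin{thmintro}
For every integer $n\geq1$ and every interval $I$, the following hold.
\begin{enumerate}
\item $\displaystyle|\Err(n,\vec{m},I)|\leq V_S(n)\bigg(\prod_{j=1}^{k-1}\Big(1+\frac{jr_j}{n}\Big)-1\bigg)$.
\item $\displaystyle|\Err(n,\vec{m},I)|\leq D_{k-1}(n/n_2)\leq D_{k-1}(n)\leq\Big(k-\frac{1}{(k-1)!}\Big)n^{k-2}$.
\end{enumerate}
Let $I=\R$. Equality holds in {\rm(a)} if $n_i=B/p_i$, where the $p_i$ are pairwise coprime positive integers whose product $B$ divides $n$. If $\vec{n}=\vec{1}$, the first two inequalities in {\rm(b)} are equalities for every $n$, and the third is an equality for $n=1$.
\end{thmintro}

Thus $D_{k-1}(n)$ is the maximum error over all $\vec{n}$, $\vec{m}$, and $I$, and $k-1/(k-1)!$ is the optimal constant in \eqref{eq:Old}. When every $p_i\geq2$, the extremal semigroups in (a) are minimally generated; $\langle6,10,15\rangle$ is an example.

The second theorem compares the vector partition function $t_A$ with the multivariate truncated power $T_A$. These measure the polytope $\Pi_A(\vec{b})=\{\vec{x}\in\R^k_{\geq0}:A\vec{x}=\vec{b}\}$ by its integer points and by its volume (Subsection \ref{Sub:Partition}). Garcia and Udell proved
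\begin{equation}\label{eq:OldB}
|t_A(\vec{b})-T_A(\vec{b})|\leq8^{k-3}(k-2)^{\frac{3k^2-7k-3}{2}}\,n^{k-3}
\end{equation}
when $A=[\vec{m}\,\,\vec{n}]^{\T}$ is an integer matrix with $A\Z^k=\Z^2$ and $\vec{b}=(m,n)$. They conjectured that, without the condition on $A\Z^k$, the nonzero values of $t_A$ are approximated by a constant multiple of $T_A$. They also asked about matrices with more rows \cite[Sec.~7]{GU}.

\begin{thmintro}
Let $A\in\M_{s\times k}(\Z)$ have rank $s<k$, let $\delta$ be the index of $A\Z^k$ in $\Z^s$, and let $\vec{b}\in A\Z^k$. If $N>0$ and $x_1+x_2+\cdots+x_k\leq N$ on $\Pi_A(\vec{b})$, then
\[
|t_A(\vec{b})-\delta\,T_A(\vec{b})|\leq D_{k-s}(N).
\]
For all positive integers $s<k$ and $N$, equality holds for some $A$ and $\vec{b}$.
\end{thmintro}

The third theorem concerns statistics of the weighted lengths. Let $E_S(n)$ be the smaller of $D_{k-1}(n/n_2)$ and the bound in Theorem A(a), and let $\TV$ denote total variation.

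\begin{thmintro}
Let $n\geq1$ and let $f:[\alpha,\beta]\to\R$ have bounded variation.
\begin{enumerate}
\item We have
\[
\bigg|\sum_{\substack{\vec{x}\in\ZZ_S(n)\\ \vec{m}\cdot\vec{x}/n\in[\alpha,\beta]}}f\Big(\frac{\vec{m}\cdot\vec{x}}{n}\Big)-V_S(n)\int_\alpha^\beta fM\,dt\bigg|\leq\big(|f(\alpha)|+\TV f\big)E_S(n).
\]
\item If $n\in S$ and $[\alpha,\beta]$ contains every $m_i/n_i$, then
\[
\bigg|\frac{1}{|\ZZ_S(n)|}\sum_{\vec{x}\in\ZZ_S(n)}f\Big(\frac{\vec{m}\cdot\vec{x}}{n}\Big)-\int_\alpha^\beta fM\,dt\bigg|\leq\frac{E_S(n)}{|\ZZ_S(n)|}\TV f.
\]
\item There is an $\vec{m}\in\Z^k$, depending only on $\vec{n}$, such that for every $n\geq1$ some closed interval $I$ satisfies
\[
|\Err(n,\vec{m},I)|\geq\frac{r_{k-1}}{3(\sqrt{k}\,n+r_{k-1})}\,V_S(n).
\]
\end{enumerate}
\end{thmintro}

Part (c) shows that, for every $S$ and large $n$, Theorem A(a) is optimal up to a factor polynomial in $k$; see Corollary \ref{Cor:Rate}.

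All of the upper bounds rest on Theorem \ref{Thm:Lattice}, which compares lattice points with volume uniformly over the convex subsets $K$ of a convex body $P$. The closest earlier result is that of Wang and Xue \cite[Thm.~1.1]{WX}, who proved an upper bound conjectured by Betke, Henk, and Wills. Their inequality is the upper estimate of Theorem \ref{Thm:Lattice} in the case $K=P$. Our proof builds on theirs. Coordinate shaking is taken from Freyer and Lucas \cite{FL}. The compression to an order ideal, the cells in cumulative coordinates, and the computations in Subsection \ref{Sub:Weight} are adapted from \cite{WX}. We add the simultaneous compression of a nested pair $K\subseteq P$, and a single quantity that increases with the set and bounds the error in both directions. Proofs of the borrowed steps are included.

\medskip\noindent\textbf{Organization.}
Section \ref{Sec:Prelim} gathers background on B-splines, partition functions, lattices, and shaking. Theorems A, B, and C are proved in Sections \ref{Sec:A}, \ref{Sec:B}, and \ref{Sec:C}. Section \ref{Sec:Examples} gives examples, and Section \ref{Sec:Further} lists some open questions.

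\section{Preliminaries}\label{Sec:Prelim}

A \emph{convex body} is a compact convex set with nonempty interior. For $X\subseteq\R^d$, we write $X^\circ$ for its interior and $G(X)=|X\cap\Z^d|$. Let $\Delta_d=\conv\{\vec{0},\vec{e}_1,\ldots,\vec{e}_d\}$. Inequalities between vectors, floors, and ceilings are taken coordinatewise.

\subsection{B-splines}\label{Sub:Spline}
We need only the geometric description of the B-spline \cite{CS}. Let $\theta$ be uniformly distributed on $\{\theta\in\R^k_{\geq0}:\sum_i\theta_i=1\}$. If $c_1,\ldots,c_k$ are not all equal, then $M(t;c_1,\ldots,c_k)$ is the probability density of $\sum_i c_i\theta_i$. The substitution $\theta_i=n_ix_i/n$ shows that $M(t)$ is the density of $\vec{m}\cdot\vec{x}/n$ when $\vec{x}$ is uniform on the simplex
\[
\Pi(n)=\{\vec{x}\in\R_{\geq0}^k:\vec{n}\cdot\vec{x}=n\}.
\]

\subsection{Vector partition functions and truncated powers}\label{Sub:Partition}
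Let $A\in\M_{s\times k}(\Z)$ have rank $s<k$, and put $d=k-s$ and $\delta=[\Z^s:A\Z^k]$. When $\Pi_A(\vec{b})$ is bounded,
\[
t_A(\vec{b})=|\Pi_A(\vec{b})\cap\Z^k|\qquad\text{and}\qquad T_A(\vec{b})=\frac{\vol_d\Pi_A(\vec{b})}{\sqrt{\det(AA^{\T})}};
\]
see \cite[Thm.~7.3]{DP}. The following lemma moves such counting problems to $\R^d$.

\begin{lemma}\label{Lem:Project}
Let $\vec{b}\in A\Z^k$ and $H=\{\vec{x}\in\R^k:A\vec{x}=\vec{b}\}$. Suppose that the columns of $A$ indexed by $J$ form an invertible matrix $A_J$, and let $\pi:\R^k\to\R^d$ delete the coordinates in $J$. Then $\pi$ maps $H$ bijectively onto $\R^d$, and it maps $H\cap\Z^k$ onto a translate of $\Lambda=\pi(\ker A\cap\Z^k)\subseteq\Z^d$. Moreover, $\det\Lambda=|\det A_J|/\delta$, and
\[
\frac{\vol\pi K}{\det\Lambda}=\frac{\delta\vol_dK}{\sqrt{\det(AA^{\T})}}\qquad\text{for convex $K\subseteq H$.}
\]
\end{lemma}

\begin{proof}
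Let $A'$ consist of the other columns of $A$ and put $C=A_J^{-1}A'$. On $H$, the deleted coordinates are $A_J^{-1}\vec{b}-C\pi\vec{x}$. Hence $\pi|_H$ is a bijection, and its inverse multiplies volumes by
\[
\sqrt{\det(I+C^{\T}C)}=\sqrt{\det(I+CC^{\T})}=\frac{\sqrt{\det(AA^{\T})}}{|\det A_J|}.
\]
The set $H\cap\Z^k$ is nonempty, so it is a coset of $\ker A\cap\Z^k$. Finally, $\Lambda$ is the kernel of the surjection $\Z^d\to A\Z^k/A_J\Z^s$ induced by $A'$, so its index is $|\det A_J|/\delta$.
\end{proof}

\subsection{Lattices}\label{Sub:Lattices}
Let $\Lambda$ be a lattice of rank $d$. If $\vec{v}_1,\ldots,\vec{v}_d\in\Lambda$ are linearly independent, then $\Lambda$ has a basis in which the matrix with columns $\vec{v}_j$ is upper triangular with positive integer diagonal. Similarly, a sublattice of $\Z^d$ of finite index equals $U\Z^d$ for an upper triangular integer matrix $U$ with positive diagonal \cite[Ch.~I, Thm.~I]{Cassels}.

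Let $\lambda_d(\Lambda)$ be the least radius of a Euclidean ball about $\vec{0}$ that contains $d$ linearly independent vectors of $\Lambda$. Theorem C(c) uses the following transference theorem.

\begin{theorem}[Banaszczyk {\cite[Thm.~2.1]{Ban}}]\label{Thm:Ban}
There is a nonzero $\vec{u}$ in the real span of $\Lambda$ such that $\vec{u}\cdot\vec{v}\in\Z$ for all $\vec{v}\in\Lambda$ and $\|\vec{u}\|\leq d/\lambda_d(\Lambda)$.
\end{theorem}

\subsection{Shaking}\label{Sub:Shaking}
Fix $j$ and write the points of $\R^d$ as $(\vec{u},t)$, where $t$ is the $j$th coordinate. Let $\varphi$ be a linear form in $\vec{u}$ with integer coefficients. A nonempty compact convex set $X$ has a projection $X'$ to the $\vec{u}$-coordinates, and a fiber $[\eta(\vec{u}),\eta(\vec{u})+\ell(\vec{u})]$ over each $\vec{u}\in X'$. The \emph{shaking} of $X$ in direction $j$ with \emph{floor} $\varphi$ is
\[
\sh X=\{(\vec{u},t):\vec{u}\in X',\ \varphi(\vec{u})\leq t\leq\varphi(\vec{u})+\ell(\vec{u})\}.
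\]
The next two lemmas are versions of \cite[Lem.~3.2, Thm.~3.1]{FL}.

\begin{lemma}\label{Lem:Shake}
Shaking preserves compactness, convexity, volume, and inclusions. If $X$ is a convex body, then $G(\sh X)\geq G(X)$ and $G((\sh X)^\circ)\leq G(X^\circ)$.
\end{lemma}

\begin{proof}
The function $\ell$ is concave and upper semicontinuous on $X'$, and it increases with $X$. Together with Fubini's theorem, this gives the first sentence. A closed interval of length $\ell>0$ contains at most $\lfloor\ell\rfloor+1$ integers, and an open one contains at least $\lceil\ell\rceil-1$. The first bound also holds for $\ell=0$. Both are attained when the left endpoint is an integer, as $\varphi(\vec{u})$ is for $\vec{u}\in\Z^{d-1}$. The interior of a convex body is the union of its open fibers over the interior of its projection, so the inequalities follow by summing over $\vec{u}\in\Z^{d-1}$.
\end{proof}

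Let $\mathcal{S}$ denote shaking with floor $0$ in the directions $1,2,\ldots,d$, in that order.

\begin{lemma}\label{Lem:Axes}
Let $X$ be a convex body. Suppose that for each $i$, the set $X-X$ contains a vector whose $i$th coordinate is $c_i>0$ and whose later coordinates vanish. Then
\[
\conv\{\vec{0},c_1\vec{e}_1,\ldots,c_d\vec{e}_d\}\subseteq\mathcal{S}X\subseteq\R^d_{\geq0}.
\]
\end{lemma}

\begin{proof}
The $j$th shaking makes the $j$th coordinate nonnegative, and the later ones keep it so. For each $i$, the body $X$ contains a segment whose endpoints differ by the given vector. The first $i-1$ shakings meet this segment in one-point fibers, so they set its first $i-1$ coordinates to zero. It is then parallel to $\vec{e}_i$ and has length $c_i$. The $i$th shaking moves its $i$th coordinate to $[0,c_i]$, and the remaining shakings set the later coordinates to zero. Since shaking preserves inclusions, $[\vec{0},c_i\vec{e}_i]\subseteq\mathcal{S}X$.
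\end{proof}

\section{Theorem A: sharp error bounds for weighted factorization lengths}\label{Sec:A}

\begin{thmx}
For every integer $n\geq1$ and every interval $I$, the following hold.
\begin{enumerate}
\item $\displaystyle|\Err(n,\vec{m},I)|\leq V_S(n)\bigg(\prod_{j=1}^{k-1}\Big(1+\frac{jr_j}{n}\Big)-1\bigg)$.
\item $\displaystyle|\Err(n,\vec{m},I)|\leq D_{k-1}(n/n_2)\leq D_{k-1}(n)\leq\Big(k-\frac{1}{(k-1)!}\Big)n^{k-2}$.
\end{enumerate}
Let $I=\R$. Equality holds in {\rm(a)} if $n_i=B/p_i$, where the $p_i$ are pairwise coprime positive integers whose product $B$ divides $n$. If $\vec{n}=\vec{1}$, the first two inequalities in {\rm(b)} are equalities for every $n$, and the third is an equality for $n=1$.
\end{thmx}

\begin{remark}
One need not compute the $r_j$ to use (a). The degrees of any $k-1$ linearly independent relations, listed in increasing order, are upper bounds for $r_1,\ldots,r_{k-1}$.
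\end{remark}

We deduce Theorem A from the following estimate.

\begin{theorem}\label{Thm:Lattice}
Let $\Gamma$ be a translate of a full-rank lattice $\Lambda\subset\R^d$, and let $P$ be a convex body. Suppose that $\vec{v}_1,\ldots,\vec{v}_d\in\Lambda$ are linearly independent and that $a_j\vec{v}_j\in P-P$, where $a_1\geq a_2\geq\cdots\geq a_d>0$. Then every convex set $K\subseteq P$ satisfies
\[
\bigg||K\cap\Gamma|-\frac{\vol K}{\det\Lambda}\bigg|\leq\frac{\vol P}{\det\Lambda}\bigg(\prod_{j=1}^d\Big(1+\frac{j}{a_j}\Big)-1\bigg).
\]
\end{theorem}

\begin{remark}
One may take $a_j=2/\lambda_j$, where the $\lambda_j$ are the successive minima of $\frac12(P-P)$ with respect to $\Lambda$. The upper estimate for $K=P$ is then the inequality of \cite[Thm.~1.1]{WX}. Applying that inequality to $K$ itself does not give Theorem \ref{Thm:Lattice}. For a very thin slab along a facet of $N\Delta_d$ it gives an error with leading term $dN^{d-1}/(d-1)!$, as does Davenport's lemma \cite{Dav} for general subsets of $N\Delta_d$. The sharp leading term, that of $D_d(N)$, has $(d+1)/2$ in place of the factor $d$.
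\end{remark}

Subsection \ref{Sub:Compress} replaces $K$ and $P$ by order ideals. Subsection \ref{Sub:Cells} bounds the error for an ideal by a weighted count of its lattice points, and Subsection \ref{Sub:Weight} estimates that count. Subsection \ref{Sub:Conclude} assembles the proofs.

\subsection{Compressing a nested pair}\label{Sub:Compress}
The \emph{cumulative coordinates} $y_j=x_j+x_{j+1}+\cdots+x_d$ preserve $\Z^d$ and volume, and they carry $\R^d_{\geq0}$ onto
\[
W=W_d=\{\vec{y}\in\R^d:y_1\geq y_2\geq\cdots\geq y_d\geq0\}.
\]
Put $y_{d+1}=0$. A set $X\subseteq W$ is an \emph{ideal} if $\vec{y}\in X$, $\vec{z}\in W$, and $\vec{z}\leq\vec{y}$ imply $\vec{z}\in X$. In cumulative coordinates, the simplex $\conv\{\vec{0},a_1\vec{e}_1,\ldots,a_d\vec{e}_d\}$ becomes
\[
P_0=\bigg\{\vec{y}\in W:\frac{y_1}{a_1}+\sum_{j=2}^d\Big(\frac1{a_j}-\frac1{a_{j-1}}\Big)y_j\leq1\bigg\}.
\]
This is an ideal because $a_1\geq\cdots\geq a_d>0$.

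\begin{lemma}\label{Lem:Compress}
Let $K\subseteq P\subseteq W$ be convex bodies with $P_0\subseteq P$. There are convex bodies $K^*\subseteq P^*$, both ideals, such that $P_0\subseteq P^*$ and
\begin{equation}\label{eq:Pair}
\begin{aligned}
\vol K^*&=\vol K,&\vol P^*&=\vol P,\\
G(K^*)&\geq G(K),\qquad&G((K^*)^\circ)&\leq G(K^\circ).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $C_j$ be shaking in direction $j$ with floor $y_{j+1}$. Every nonempty fiber of a compact convex ideal starts at $y_{j+1}$, so such ideals are fixed by each $C_j$. Conversely, suppose that $X\subseteq W$ is fixed by each $C_j$, and let $\vec{y}\in X$ and $\vec{z}\in W$ with $\vec{z}\leq\vec{y}$. We can lower $y_d$ to $z_d$, then $y_{d-1}$ to $z_{d-1}$, and so on, without leaving $X$. Thus $X$ is an ideal.

Choose $R$ so that the ideal $Q=\{\vec{y}\in W:y_1\leq R\}$ contains $P$. Let $\mathcal{F}$ be the set of pairs of convex bodies $(K^*,P^*)$ that satisfy \eqref{eq:Pair}, $K^*\subseteq P^*$, and $P_0\subseteq P^*\subseteq Q$. It contains $(K,P)$. Since $C_j$ fixes $P_0$ and $Q$, Lemma \ref{Lem:Shake} shows that $\mathcal{F}$ is closed under applying $C_j$ to both members of a pair.

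The set $\mathcal{F}$ is compact in the Hausdorff metric, by Blaschke's selection theorem. Indeed, inclusions and volumes pass to limits, so the limits are convex bodies. If $X_i\to X$, then each point outside $X$ is eventually outside $X_i$, and each point of $X^\circ$ is eventually in $X_i^\circ$. Hence the inequalities in \eqref{eq:Pair} also pass to limits.

Let $\Phi(X)=\int_X(y_1+\cdots+y_d)\,d\vec{y}$, and choose a pair in $\mathcal{F}$ that minimizes the continuous function $\Phi(K^*)+\Phi(P^*)$. For a convex body $X\subseteq W$, in the notation of Subsection \ref{Sub:Shaking},
\[
\Phi(X)-\Phi(C_jX)=\int_{X'}\big(\eta(\vec{u})-y_{j+1}\big)\ell(\vec{u})\,d\vec{u}\geq0.
\]
Equality forces the convex bodies $X$ and $C_jX$ to agree up to a null set, and so to coincide. By minimality, every $C_j$ fixes both $K^*$ and $P^*$, so both are ideals.
\end{proof}

\subsection{A monotone bound for the error}\label{Sub:Cells}
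The maps $\vec{y}\mapsto\lceil\vec{y}\rceil$ and $\vec{y}\mapsto\lfloor\vec{y}\rfloor$ send $W$ into $W\cap\Z^d$. For $\vec{z}\in W\cap\Z^d$, let
\[
\omega(\vec{z})=\vol\{\vec{y}\in W:\lceil\vec{y}\rceil=\vec{z}\}\qquad\text{and}\qquad\omega'(\vec{z})=\vol\{\vec{y}\in W:\lfloor\vec{y}\rfloor=\vec{z}\}.
\]
Suppose that the maximal runs of equal coordinates of $\vec{z}$ have lengths $h_1,h_2,\ldots$. In the relevant unit cubes, the inequalities $y_i\geq y_{i+1}$ impose a condition only within a run. Therefore
\begin{equation}\label{eq:Omega}
\omega'(\vec{z})=\frac{1}{h_1!\,h_2!\cdots}\qquad\text{and}\qquad
\omega(\vec{z})=\begin{cases}\omega'(\vec{z})&\text{if $z_d>0$,}\\0&\text{if $z_d=0$.}\end{cases}
\end{equation}
An ideal $X$ that contains $\vec{z}$ contains the cell $\{\vec{y}\in W:\lceil\vec{y}\rceil=\vec{z}\}$, and these cells are disjoint. Thus every compact ideal satisfies
\begin{equation}\label{eq:Ceiling}
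\sum_{\vec{z}\in X\cap\Z^d}\omega(\vec{z})\leq\vol X.
\end{equation}
Define
\[
\Theta(X)=\sum_{\vec{z}\in X\cap\Z^d}\big(1-\omega(\vec{z})\big).
\]
The summands are nonnegative, so $\Theta$ increases with $X$.

\begin{lemma}\label{Lem:Theta}
If the convex body $X$ is an ideal, then
\[
G(X)-\Theta(X)\leq\vol X\leq G(X^\circ)+\Theta(X).
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:Ceiling}. For the second, let $\vec{y}\in X^\circ$ and $\vec{z}=\lfloor\vec{y}\rfloor$, so that $\vec{z}\in X$. If $\vec{z}\in W^\circ$, then for all small $\vec{w}$ we have $\vec{y}+\vec{w}\in X$, $\vec{z}+\vec{w}\in W$, and $\vec{z}+\vec{w}\leq\vec{y}+\vec{w}$. Hence $\vec{z}\in X^\circ$. It follows that
\[
\vol X=\vol X^\circ\leq G(X^\circ)+\sum_{\vec{z}\in X\cap\partial W\cap\Z^d}\omega'(\vec{z}).
\]
Let $\vec{z}\in\partial W\cap\Z^d$. If $z_d=0$, then $\omega(\vec{z})=0$. Otherwise two coordinates of $\vec{z}$ agree, and $\omega'(\vec{z})=\omega(\vec{z})\leq\frac12$. In both cases $\omega'(\vec{z})\leq1-\omega(\vec{z})$.
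\end{proof}

\subsection{Estimating the weighted count}\label{Sub:Weight}
This subsection follows \cite[Secs.~4--5]{WX}, keeping the full-dimensional term separate from the others. Let $g=(g_1,\ldots,g_q)$ range over the compositions with $|g|=g_1+\cdots+g_q\leq d$, including the empty one. Put $s_i=g_1+\cdots+g_i$ and
\[
w(g)=\frac{1}{q!}\prod_{i=1}^q\frac{a_{s_i}}{g_i}.
\]

\begin{lemma}\label{Lem:Compositions}
If $a_1\geq\cdots\geq a_d>0$, then $\sum_{|g|\leq d}w(g)\leq\prod_{j=1}^d(1+a_j/j)$.
\end{lemma}

\begin{proof}
Let $U_j=\sum_{|g|=j}w(g)$, so that $U_0=1$. By induction, it suffices to show that $U_j\leq\frac{a_j}{j}(U_0+\cdots+U_{j-1})$ for $1\leq j\leq d$. Deleting the last part is a bijection from the compositions of $j$ to those of integers less than $j$, and it multiplies $w(g)$ by $qg_q/a_j$. Therefore
\[
a_j(U_0+\cdots+U_{j-1})-jU_j=\sum_{|g|=j}(qg_q-j)w(g)=\sum_{|g|=j}\,\sum_{i<q}(g_q-g_i)w(g).
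\]
Fix $q$ and $i$, and pair each $g$ having $g_q>g_i$ with the composition $\tilde g$ obtained by exchanging these two parts. No partial sum decreases under the exchange, so $w(\tilde g)\leq w(g)$. The pair contributes $(g_q-g_i)(w(g)-w(\tilde g))\geq0$.
\end{proof}

\begin{lemma}\label{Lem:ThetaBound}
If the convex body $P$ is an ideal that contains $P_0$, then
\[
\Theta(P)\leq\vol P\cdot\bigg(\prod_{j=1}^d\Big(1+\frac{j}{a_j}\Big)-1\bigg).
\]
\end{lemma}

\begin{proof}
For $\vec{t}\in W_q$, let $L_g\vec{t}\in W_d$ consist of $g_1$ copies of $t_1$, then $g_2$ copies of $t_2$, and so on, followed by $d-|g|$ zeros. Then $P_g=\{\vec{t}\in W_q:L_g\vec{t}\in P\}$ is a compact ideal in $W_q$. We use $\omega$ in every dimension $q$. In dimension $0$, both $\omega$ and the volume of a point equal $1$.

We claim that each $\vec{z}\in W_d\cap\Z^d$ satisfies
\begin{equation}\label{eq:Unity}
\sum_g\ \sum_{\substack{\vec{t}\in W_q\cap\Z^q\\L_g\vec{t}=\vec{z}}}\frac{\omega(\vec{t})}{g_1g_2\cdots g_q}=1.
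\end{equation}
By \eqref{eq:Omega}, only those $\vec{t}$ with no zero coordinate contribute. The corresponding pairs $(g,\vec{t})$ arise by choosing a composition of each maximal run of equal positive coordinates of $\vec{z}$. The sum is therefore a product over these runs, and a run of length $h$ contributes
\[
\sum_{p\geq1}\frac1{p!}\sum_{g_1+\cdots+g_p=h}\frac1{g_1\cdots g_p}.
\]
This is the coefficient of $\xi^h$ in $\exp(\sum_{i\geq1}\xi^i/i)=1/(1-\xi)$, which proves \eqref{eq:Unity}.

Let $g^*$ be the composition with $d$ parts, all equal to $1$. Its term in \eqref{eq:Unity} is $\omega(\vec{z})$. Summing the other terms over $\vec{z}\in P\cap\Z^d$ and applying \eqref{eq:Ceiling} to each $P_g$ gives
\begin{equation}\label{eq:Sections}
\Theta(P)\leq\sum_{g\neq g^*}\frac{\vol_qP_g}{g_1g_2\cdots g_q}.
\end{equation}

Now return to the $\vec{x}$-coordinates. The set $P_g$ is the section of $P$ by the span of $\vec{e}_{s_1},\ldots,\vec{e}_{s_q}$, written in the cumulative coordinates of that subspace. The body $P$ contains this section and the points $a_j\vec{e}_j$ for $j\notin\{s_1,\ldots,s_q\}$. Their convex hull is an iterated pyramid, so
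\[
\vol P\geq\frac{q!}{d!}\cdot\frac{a_1a_2\cdots a_d}{a_{s_1}\cdots a_{s_q}}\,\vol_qP_g.
\]
Insert this into \eqref{eq:Sections}. Since $w(g^*)=a_1\cdots a_d/d!$, Lemma \ref{Lem:Compositions} yields
\[
\Theta(P)\leq\frac{d!\vol P}{a_1\cdots a_d}\sum_{g\neq g^*}w(g)\leq\frac{d!\vol P}{a_1\cdots a_d}\bigg(\prod_{j=1}^d\Big(1+\frac{a_j}{j}\Big)-\frac{a_1\cdots a_d}{d!}\bigg).
\]
The right side is the asserted bound.
\end{proof}

\subsection{Conclusion of the proof of Theorem A}\label{Sub:Conclude}

\begin{proof}[Proof of Theorem \ref{Thm:Lattice}]
By Subsection \ref{Sub:Lattices} and an affine change of variables, we may assume that $\Gamma=\Lambda=\Z^d$, that the $j$th coordinate of $\vec{v}_j$ is at least $1$, and that its later coordinates vanish. Let $E$ denote the asserted bound.

Suppose first that $K$ is a convex body. Apply $\mathcal{S}$ to $K$ and $P$, and pass to cumulative coordinates. By Lemmas \ref{Lem:Shake} and \ref{Lem:Axes}, the resulting pair satisfies the hypotheses of Lemma \ref{Lem:Compress}. We obtain ideals $K^*\subseteq P^*$ with $P_0\subseteq P^*$ for which \eqref{eq:Pair} holds with the original $K$ and $P$. Lemma \ref{Lem:ThetaBound} gives $\Theta(K^*)\leq\Theta(P^*)\leq E$, so Lemma \ref{Lem:Theta} gives
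\begin{equation}\label{eq:Bodies}
G(K)-E\leq\vol K\leq G(K^\circ)+E.
\end{equation}

Now let $K\subseteq P$ be any nonempty convex set. The points of $P$ at distance at most $\epsilon$ from $K$ form a convex body whose volume tends to $\vol K$ as $\epsilon\to0^+$. Hence $G(K)\leq\vol K+E$. The inequality $\vol K\leq G(K)+E$ is trivial if $\vol K=0$. Otherwise it follows from \eqref{eq:Bodies} for the closure of $K$, whose interior lies in $K$.
\end{proof}

\begin{corollary}\label{Cor:Simplex}
Let $\Gamma$ be a translate of a sublattice $\Lambda\subseteq\Z^d$ of finite index, and let $N>0$ be real. Every convex set $K\subseteq N\Delta_d$ satisfies
\[
\bigg||K\cap\Gamma|-\frac{\vol K}{\det\Lambda}\bigg|\leq D_d(N).
\]
\end{corollary}

\begin{proof}
For $\Gamma=\Z^d$, this is Theorem \ref{Thm:Lattice} with $P=N\Delta_d$, $\vec{v}_j=\vec{e}_j$, and $a_j=N$. In general, write $\Gamma=\vec{p}+U\Z^d$, where $U$ is upper triangular with positive integer diagonal entries $u_j$. Let $\tilde K$ and $\tilde P$ be the images of $K$ and $N\Delta_d$ under $\vec{x}\mapsto U^{-1}(\vec{x}-\vec{p})$. Then $G(\tilde K)=|K\cap\Gamma|$ and $\vol\tilde K=\vol K/\det\Lambda$.

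The vectors $NU^{-1}\vec{e}_j$ lie in $\tilde P-\tilde P$. By Lemma \ref{Lem:Axes}, $\mathcal{S}\tilde P$ contains the simplex with vertices $\vec{0}$ and $(N/u_j)\vec{e}_j$. The two bodies have the same volume, so they are equal. In particular, $\mathcal{S}\tilde P\subseteq N\Delta_d$.

If $K$ is a convex body, apply the case $\Gamma=\Z^d$ to $\mathcal{S}\tilde K\subseteq N\Delta_d$ and to its interior. By Lemma \ref{Lem:Shake}, this gives \eqref{eq:Bodies} for $\tilde K$ with $E=D_d(N)$. The last paragraph of the preceding proof extends the result to all convex $K$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma \ref{Lem:Project} with $A=\vec{n}^{\T}$ and $J=\{1\}$, so that $d=k-1$, $\delta=1$, and $\det\Lambda=n_1$. Let
\[
P=\pi\Pi(n)=\{(x_2,\ldots,x_k)\in\R^{d}_{\geq0}:n_2x_2+\cdots+n_kx_k\leq n\},
\]
and let $K$ be the image under $\pi$ of the convex set $\{\vec{x}\in\Pi(n):\vec{m}\cdot\vec{x}/n\in I\}$. Then $\vol P/\det\Lambda=V_S(n)$, and Subsection \ref{Sub:Spline} gives $\vol K/\vol P=\int_IM\,dt$. If $\Gamma$ is the translate of $\Lambda$ provided by the lemma, then
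\[
\Err(n,\vec{m},I)=|K\cap\Gamma|-\frac{\vol K}{\det\Lambda}.
\]

Choose linearly independent relations $\vec{v}_1,\ldots,\vec{v}_d$ of degrees $r_1,\ldots,r_d$. Since $(n/r_j)\vec{v}_j^{\pm}\in\Pi(n)$, we have $(n/r_j)\pi\vec{v}_j\in P-P$. Theorem \ref{Thm:Lattice} with $a_j=n/r_j$ proves (a).

Since $P\subseteq(n/n_2)\Delta_d$, Corollary \ref{Cor:Simplex} proves the first inequality in (b). The other two hold because $D_d$ has positive coefficients, has degree $k-2$, and satisfies $D_d(1)=k-1/(k-1)!$.

For sharpness, let $n_i=B/p_i$ and $n=NB$. If $\vec{x}\in\Z^k$ and $B$ divides $\vec{n}\cdot\vec{x}$, then reduction modulo $p_i$ shows that $x_i=p_iu_i$ with $u_i\in\Z$. In that case $\vec{n}\cdot\vec{x}=B\sum_iu_i$. Consequently $|\ZZ_S(n)|=\binom{N+d}{d}$. Also, every relation has degree divisible by $B$, and the relations $p_1\vec{e}_1-p_i\vec{e}_i$ with $i>1$ show that each $r_j$ equals $B$. Finally, $n_1\cdots n_k=B^d$, so $V_S(n)=N^d/d!$. Both sides of (a) therefore equal $D_d(N)$ when $I=\R$. Taking every $p_i=1$ gives the statements about (b).
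\end{proof}

\section{Theorem B: vector partition functions and truncated powers}\label{Sec:B}

\begin{thmx}
Let $A\in\M_{s\times k}(\Z)$ have rank $s<k$, let $\delta$ be the index of $A\Z^k$ in $\Z^s$, and let $\vec{b}\in A\Z^k$. If $N>0$ and $x_1+x_2+\cdots+x_k\leq N$ on $\Pi_A(\vec{b})$, then
\[
|t_A(\vec{b})-\delta\,T_A(\vec{b})|\leq D_{k-s}(N).
\]
For all positive integers $s<k$ and $N$, equality holds for some $A$ and $\vec{b}$.
\end{thmx}

\begin{proof}
Choose $J$ as in Lemma \ref{Lem:Project} and put $d=k-s$. The convex set $K=\pi\Pi_A(\vec{b})$ lies in $N\Delta_d$. By that lemma, $|K\cap\Gamma|=t_A(\vec{b})$ for a translate $\Gamma$ of $\Lambda$, and $\vol K/\det\Lambda=\delta\,T_A(\vec{b})$. Corollary \ref{Cor:Simplex} gives the inequality.

For equality, let $A$ have rows $\vec{e}_1,\ldots,\vec{e}_{s-1},\vec{1}$, and let $\vec{b}=(0,\ldots,0,N)$. With $J=\{1,\ldots,s\}$ we have $\delta=1$, $\Gamma=\Z^d$, and $K=N\Delta_d$. Thus $t_A(\vec{b})=\binom{N+d}{d}$ and $T_A(\vec{b})=N^d/d!$.
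\end{proof}

\begin{remark}\label{Rem:B}
The proof uses only that $\sum_{i\notin J}x_i\leq N$ on $\Pi_A(\vec{b})$. It also applies to every convex subset of $\Pi_A(\vec{b})$. In particular, it bounds the error for weighted lengths in affine semigroups of any dimension.
\end{remark}

\begin{corollary}
Let $k\geq3$, let $A=[\vec{m}\,\,\vec{n}]^{\T}$ be an integer matrix of rank $2$, and let $\vec{b}=(m,n)\in A\Z^k$ with $n\geq1$. Then
\[
|t_A(\vec{b})-\delta\,T_A(\vec{b})|\leq D_{k-2}(n)\leq\Big(k-1-\frac1{(k-2)!}\Big)n^{k-3}.
\]
The constant on the right is optimal, even among matrices with $\delta=1$.
\end{corollary}

\begin{proof}
Take $N=n$ in Theorem B. The extremal example with $s=2$ and $N=1$ has the required form.
\end{proof}

Since $t_A$ vanishes outside $A\Z^k$, this sharpens \eqref{eq:OldB} and proves the conjecture of \cite[Sec.~7]{GU} with the constant $\delta$. The factor $\delta$ is the one that Ehrhart theory predicts along rays; what Theorem B adds is a uniform and optimal error term.

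\section{Theorem C: the rate of convergence of statistics}\label{Sec:C}

\begin{thmx}
Let $n\geq1$ and let $f:[\alpha,\beta]\to\R$ have bounded variation.
\begin{enumerate}
\item We have
\[
\bigg|\sum_{\substack{\vec{x}\in\ZZ_S(n)\\ \vec{m}\cdot\vec{x}/n\in[\alpha,\beta]}}f\Big(\frac{\vec{m}\cdot\vec{x}}{n}\Big)-V_S(n)\int_\alpha^\beta fM\,dt\bigg|\leq\big(|f(\alpha)|+\TV f\big)E_S(n).
\]
\item If $n\in S$ and $[\alpha,\beta]$ contains every $m_i/n_i$, then
\[
\bigg|\frac{1}{|\ZZ_S(n)|}\sum_{\vec{x}\in\ZZ_S(n)}f\Big(\frac{\vec{m}\cdot\vec{x}}{n}\Big)-\int_\alpha^\beta fM\,dt\bigg|\leq\frac{E_S(n)}{|\ZZ_S(n)|}\TV f.
\]
\item There is an $\vec{m}\in\Z^k$, depending only on $\vec{n}$, such that for every $n\geq1$ some closed interval $I$ satisfies
\[
|\Err(n,\vec{m},I)|\geq\frac{r_{k-1}}{3(\sqrt{k}\,n+r_{k-1})}\,V_S(n).
\]
\end{enumerate}
\end{thmx}

The corresponding estimate in \cite{GU} assumes integer weights, $A\Z^k=\Z^2$, and a Lipschitz condition. Parts (a) and (b) assume bounded variation instead, and they follow from Theorem A by the usual argument for Koksma's inequality. Part (c) uses an empty slab between consecutive lattice hyperplanes. Pillichshammer and Sonnleitner \cite{PS,SP} used this idea in the cube to compare isotropic discrepancy with the spectral test.

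\begin{proof}
(a) The map $\varepsilon(I)=\Err(n,\vec{m},I)$ extends to a finite signed measure, and $|\varepsilon(I)|\leq E_S(n)$ for every interval $I$. Write $f=f(\alpha)+f_1-f_2$, where the $f_i$ are nondecreasing, $f_i(\alpha)=0$, and $f_1(\beta)+f_2(\beta)=\TV f$. Then
\[
\int_{[\alpha,\beta]}f_i\,d\varepsilon=\int_0^{f_i(\beta)}\varepsilon\big(\{t\in[\alpha,\beta]:f_i(t)>\tau\}\big)\,d\tau.
\]
The sets on the right are intervals, so (a) follows.

(b) Let $\nu$ be the probability measure with density $M$, and put $\varepsilon'=\varepsilon-\varepsilon(\R)\nu$. The left side of (b) is $|\int f\,d\varepsilon'|/|\ZZ_S(n)|$. The measure $\varepsilon'$ has total mass zero and is supported in $[\alpha,\beta]$. For a half-line $I$,
\[
|\varepsilon'(I)|=\big|(1-\nu(I))\,\varepsilon(I)-\nu(I)\,\varepsilon(\R\setminus I)\big|\leq E_S(n).
\]
Each set $\{f_i>\tau\}$ is the intersection of $[\alpha,\beta]$ with a half-line. The argument for (a) now applies, and the constant $f(\alpha)$ contributes nothing.

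(c) Put $r=r_{k-1}$ and $F=\operatorname{diag}(n_1,\ldots,n_k)$. The vectors $F\vec{v}$, where $\vec{v}$ is a relation, form a lattice $L$ of rank $k-1$ in $\vec{1}^\perp$. The degree of $\vec{v}$ is $\frac12\|F\vec{v}\|_1\leq\frac12\sqrt{k}\,\|F\vec{v}\|$, so $\lambda_{k-1}(L)\geq2r/\sqrt{k}$. Theorem \ref{Thm:Ban} provides a nonzero $\vec{u}\in\vec{1}^\perp$ that takes integer values on $L$ and satisfies
\[
\|\vec{u}\|\leq\frac{(k-1)\sqrt{k}}{2r}.
\]
Choose $\vec{p}\in\Z^k$ with $\vec{n}\cdot\vec{p}=1$, and set $\vec{m}=F\vec{u}-(F\vec{u}\cdot\vec{p})\vec{n}$. For $\vec{x}\in\Z^k$, the vector $\vec{x}-(\vec{n}\cdot\vec{x})\vec{p}$ is a relation, so
\[
\vec{m}\cdot\vec{x}=\vec{u}\cdot F\big(\vec{x}-(\vec{n}\cdot\vec{x})\vec{p}\big)\in\Z.
\]
Thus $\vec{m}\in\Z^k$. The numbers $m_i/n_i$ differ from the $u_i$ by a common constant, so they are not all equal.

Let $\theta$ be as in Subsection \ref{Sub:Spline} and put $Y=n\sum_i\theta_im_i/n_i$, so that $Y/n$ has density $M$. The mean of $\theta_i\theta_j$ is $1/(k(k+1))$ if $i\neq j$, and twice that if $i=j$. Since $\sum_iu_i=0$, the variance of $Y$ is
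\[
\frac{n^2\|\vec{u}\|^2}{k(k+1)}\leq\frac{(k-1)^2n^2}{4(k+1)r^2}<\frac{h^2}{4},\qquad\text{where }h=\frac{\sqrt{k}\,n}{r}.
\]
By Chebyshev's inequality, $Y$ lies within $h$ of its mean with probability at least $3/4$. This range meets at most $2h+2$ of the intervals $(j,j+1)$ with $j\in\Z$, so one of them has probability at least $3/(8(h+1))$. It contains a closed interval $nI$ of probability at least $1/(3(h+1))$. No factorization has weighted length in $nI$, because $\vec{m}\in\Z^k$. Hence $|\Err(n,\vec{m},I)|\geq V_S(n)/(3(h+1))$.
\end{proof}

\begin{corollary}\label{Cor:Rate}
If $n\geq\binom{k}{2}r_{k-1}$, then
\[
\frac{1}{6\sqrt{k}}\cdot\frac{r_{k-1}}{n}\leq\sup_{\vec{m},I}\frac{|\Err(n,\vec{m},I)|}{V_S(n)}\leq k^2\cdot\frac{r_{k-1}}{n}.
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem C(c), since $r_{k-1}\leq n$. Put $x=\binom k2r_{k-1}/n\leq1$. By Theorem A(a), the supremum is at most $e^x-1\leq2x$.
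\end{proof}

\begin{remark}
The rate can also be expressed through the Frobenius number $\mathrm{F}(S)$, the largest integer not in $S$. Kannan \cite{Kannan} showed that $\mathrm{F}(S)+n_1+\cdots+n_k$ is the covering radius of $\Pi(1)$ with respect to the lattice of relations. The $r_j$ are the successive minima of $\Pi(1)-\Pi(1)$, so \cite[Lem.~2.4]{KL} gives
\[
r_{k-1}\leq\mathrm{F}(S)+n_1+\cdots+n_k\leq r_1+\cdots+r_{k-1}.
\]
In the range of Corollary \ref{Cor:Rate}, the worst relative error is therefore $(\mathrm{F}(S)+n_1+\cdots+n_k)/n$, up to factors polynomial in $k$.
\end{remark}

\section{Examples and applications}\label{Sec:Examples}

\begin{example}
The constants multiplying $n^{k-2}$ compare as follows.
\[
\begin{array}{c|ccc}
&k=3&k=4&k=5\\\hline
\text{bound \eqref{eq:Old}}&\approx2.9\cdot10^3&\approx4.3\cdot10^{10}&\approx4.7\cdot10^{21}\\
\text{optimal}&5/2&23/6&119/24
\end{array}
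\]
\end{example}

\begin{example}
Let $S=\langle6,9,20\rangle$. The relations with $v_3=0$ are the multiples of $(3,-2,0)$, which has degree $18$. In every other relation $v_3$ is a nonzero multiple of $3$, so the degree is at least $60$, and $(10,0,-3)$ attains this value. Hence $(r_1,r_2)=(18,60)$, and Theorem A(a) gives
\[
|\Err(n,\vec{m},I)|\leq\frac{23n}{360}+1.
\]
For $n=5{,}000$, we have $V_S(n)\approx11{,}574$ and the error is less than $321$. The right side of \eqref{eq:Old} exceeds $14$ million.
\end{example}

\begin{example}
Let $S=\langle6,10,15\rangle$, one of the semigroups with a unique Betti element studied in \cite{GOR}. Here $r_1=r_2=30$, so $|\Err(n,\vec{m},I)|\leq n/20+1$. Equality holds for $I=\R$ whenever $30$ divides $n$.
\end{example}

\begin{example}
The matrix $A=\big[\begin{smallmatrix}2&1&1&2\\2&3&5&8\end{smallmatrix}\big]$ is used in \cite{GU} to show that \eqref{eq:OldB} can fail when $A\Z^k\neq\Z^2$. Its columns generate the pairs $(m,n)$ with $m\equiv n\pmod 2$, so $\delta=2$. For such a pair $\vec{b}$ with $n\geq1$, Remark \ref{Rem:B} with $J=\{1,2\}$ and $N=n/5$ gives
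\[
|t_A(\vec{b})-2T_A(\vec{b})|\leq\frac{3n}{10}+1.
\]
\end{example}

\section{Further research}\label{Sec:Further}

The two sides of Corollary \ref{Cor:Rate} differ by a factor of order $k^{5/2}$. The upper bound has the right order when $\vec{n}=\vec{1}$, but we have not determined the best dependence on $k$ in the lower bound.

Our extremal examples all have positive error, and the negative error may admit a smaller bound. The natural guess is that, in Theorem \ref{Thm:Lattice},
\[
\frac{\vol K}{\det\Lambda}-|K\cap\Gamma|\leq\frac{\vol P}{\det\Lambda}\bigg(1-\prod_{j=1}^d\Big(1-\frac{j}{a_j}\Big)\bigg)\qquad\text{when $a_d\geq d$.}
\]
The case $K=P^\circ$ is the lower bound conjectured by Betke, Henk, and Wills, which Wang and Xue \cite{WX} proved for $d=2$.

Finally, Corollary \ref{Cor:Simplex} applies to translates of arbitrary sublattices. It may therefore help with the question in \cite[Sec.~7]{GU} about weighted lengths in residue classes.

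\begin{thebibliography}{99}

\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{Cassels} J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1997.

\bibitem{CS} H.~B. Curry and I.~J. Schoenberg, \emph{On P\'olya frequency functions IV: the fundamental spline functions and their limits}, J. Analyse Math. \textbf{17} (1966), 71--107.

\bibitem{Dav} H.~Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem{DP} C.~De~Concini and C.~Procesi, \emph{Topics in hyperplane arrangements, polytopes and box-splines}, Springer, New York, 2011.

\bibitem{FL} A.~Freyer and E.~Lucas, \emph{Interpolating between volume and lattice point enumerator with successive minima}, Monatsh. Math. \textbf{198} (2022); arXiv:2105.13090.

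\bibitem{II} S.~R. Garcia, M.~Omar, C.~O'Neill, and S.~Yih, \emph{Factorization length distribution for affine semigroups II}, J. Combin. Theory Ser. A \textbf{178} (2021), 105358.

\bibitem{IV} S.~R. Garcia, C.~O'Neill, and G.~Udell, \emph{Factorization length distribution for affine semigroups IV}, Comm. Algebra \textbf{50} (2022), 3481--3497.

\bibitem{GU} S.~R. Garcia and G.~Udell, \emph{Factorization length distribution for affine semigroups V: explicit asymptotic behavior of weighted factorization lengths on numerical semigroups}, arXiv:2503.01027.

\bibitem{GOR} P.~A. Garc\'ia-S\'anchez, I.~Ojeda, and J.~C. Rosales, \emph{Affine semigroups having a unique Betti element}, J. Algebra Appl. \textbf{12} (2013), 1250177.

\bibitem{Kannan} R.~Kannan, \emph{Lattice translates of a polytope and the Frobenius problem}, Combinatorica \textbf{12} (1992), 161--177.

\bibitem{KL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

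\bibitem{PS} F.~Pillichshammer and M.~Sonnleitner, \emph{A note on isotropic discrepancy and spectral test of lattice point sets}, J. Complexity \textbf{58} (2020), 101441.

\bibitem{SP} M.~Sonnleitner and F.~Pillichshammer, \emph{On the relation of the spectral test to isotropic discrepancy and $L_q$-approximation in Sobolev spaces}, arXiv:2010.04522.

\bibitem{WX} J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume and successive minima}, arXiv:2610.41125.

\bibitem{Widmer} M.~Widmer, \emph{Lipschitz class, narrow class, and counting lattice points}, Proc. Amer. Math. Soc. \textbf{140} (2012), 677--689.

\end{thebibliography}
\end{document}
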